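# First-order spectra of sparse random graphs and hypergraphs: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which functions of α occur as limit probabilities of first-order sentences on the random graph G(n, n^{−α}), for irrational α. This completes a programme of Spencer and Tardos. We also determine which sets occur as spectra of first-order sentences. Both theorems hold for random s-uniform hypergraphs, for every s ≥ 2.

## 1. Introduction

Fix s ≥ 2. Let Gₙ(α) be the random s-uniform hypergraph on n vertices with edge probability n^{−α}. For a first-order sentence A, put pₙ(A,α) = Pr[Gₙ(α) ⊨ A].

For irrational α, this probability tends to a limit f_A(α) ∈ {0,1}. At every rational α ∈ (0, s−1), the zero-one law fails for some sentence. These results are due to Shelah and Spencer [1] for s = 2, and to Matushkin and Popova [2] in general. As in [3, 4], the *spectrum* of A is

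Spec(A) = {α ∈ (0, s−1) : pₙ(A,α) tends neither to 0 nor to 1}.

Which functions are of the form f_A, and which sets are of the form Spec(A)?

**Previous results.** For graphs, spectra can be infinite [1, 5], but they have no limit points from below [6, §8.4]. The strongest general result is due to Spencer and Tardos [7]. They proved that f_A satisfies a number-theoretic condition and a complexity condition. They hoped to show in a later paper that these, together with two simpler conditions, are sufficient. I know of no published proof.

Later work studies the union S_k of the spectra of sentences of quantifier depth at most k. Spencer and Zhukovskii [8] estimated its extreme limit points for graphs. Yarovikov and Zhukovskii [4] showed that for graphs it is infinite exactly when k ≥ 5. Popova [3] estimated its largest point and largest limit point for hypergraphs.

**Results.** Define sets of rationals L₀ ⊂ L₁ ⊂ ⋯ by L₀ = {0} and

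$$L_{k+1}=\Big\{\frac ab:\ a\ge0,\ b\ge1\text{ integers},\ \ \frac{a-1}{b}\le\beta\le\frac ab\ \text{ for some }\beta\in L_k\Big\}.$$

**Theorem 1.** *A function f from the positive irrationals to {0,1} equals f_A for some first-order sentence A if and only if the following four conditions hold.*

- **(D)** *f is constant on some interval (0, ε).*
- **(V)** *f is constant on each interval into which the points s−1+1/i, i ≥ 1, cut (s−1, ∞), and on some interval (s−1, s−1+ε).*
- **(L)** *For some k, f is constant on every subinterval of (0, s−1) disjoint from L_k.*
- **(C)** *The language {0^a 1^b : 0 < a/b ≤ s−1, f((a/b)−) = 1} is in the polynomial hierarchy PH.*

The left limits in (C) exist by (L) and Lemma 3.1(a).

**Theorem 2.** *A set Λ is the spectrum of a first-order sentence if and only if Λ ⊂ L_k ∩ [1/k, s−1) for some k ≥ 1 and Λ is a Σ⁰₃ set of the arithmetical hierarchy.*

For example, if X ⊂ {2,3,…}, then {1/2 + 1/(2m) : m ∈ X} is a spectrum exactly when X is Σ⁰₃. In particular, a single sentence can have an undecidable spectrum. Also, the chains (S_k) and (L_k ∩ [1/k, s−1)) are mutually cofinal: every member of one lies in a member of the other.

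**What is new.** The new results are sufficiency in Theorem 1 and the characterization in Theorem 2, both already for graphs. For s = 2, necessity in Theorem 1 is due to [7], as is the idea of the sets L_k. I use my own normalization, which I have not compared with the printed wording of [7], so I prove necessity in full as well. Spencer's variant of the spectrum, which allows p = n^{−α+o(1)}, is not treated.

**Method.** Just to the right of a rational, a fixed gadget behaves like a hyperedge of very small weight θ. Suppose formulas can compare θ with all fractions of denominator at most N, and let ℓ be the best such approximation from below. Extensions built from ℓ can store an arbitrary relation of size about 1/(θ−ℓ). This storage lets formulas compare θ with more fractions, and we iterate. Storing relations in extensions is an idea from [1].

## 2. Extensions

From now on, "graph" means s-uniform hypergraph, and 0 < α < s−1 unless stated otherwise.

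An *extension* of a finite set X of *roots* is a finite nonempty set D disjoint from X, together with some edges inside X ∪ D, each meeting D. For D′ ⊂ D, put

δ(D′) = |D′| − α·(number of these edges inside X ∪ D′).

The extension is:

- *safe* if δ(D′) > 0 for all nonempty D′ ⊂ D;
- *neutral* if δ(D) = 0 and δ(D′) > 0 for all other nonempty D′;
- *rigid* if δ(D) < δ(D′) for all proper subsets D′. Equivalently, every nonempty W ⊂ D meets more than |W|/α edges.

In a neutral extension, every nonempty proper W meets more than |W|/α edges. A copy of an extension is *induced* if X ∪ D contains no further edge meeting D.

For each fixed t, the following hold asymptotically almost surely (a.a.s.).

**(F1)** Every set of d ≤ t vertices spans at most d/α edges.

**(F2)** Given a safe extension, every placement of its roots X has an induced copy D such that no induced rigid or neutral extension of X ∪ D with at most t vertices has an edge meeting D. We call such a copy *t-generic*.

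(F1) is a first-moment bound. (F2) is the generic extension theorem. Its rigid part is in [1, 2]. The version including neutral extensions is due to Zhukovskii [9] for s = 2; for general s see [3, Theorem 11]. Neutral extensions occur only at rational α, so they are needed only for Theorem 2.

Let T_α be the set of sentences that hold a.a.s. We usually work in an arbitrary model M of T_α. By compactness, a sentence true in all such models holds a.a.s.

A finite set Y ⊂ M is *t-closed* if it has no extension in M with at most t vertices and δ < 0. A minimal extension with δ < 0 is rigid. Considering the part outside Y gives:

**(F3)** If Y ⊃ X is t-closed, every rigid extension of X with at most t vertices lies in Y. Every neutral one lies in Y or is disjoint from Y.

Adding rigid extensions with at most t vertices for as long as possible therefore produces the least t-closed superset cl_t(X). It is finite by (F1), since each step lowers (vertices) − α·(edges) by at least a fixed amount. The empty set is t-closed. If X is t-closed and D is t-generic over X, then X ∪ D is t-closed.

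The next lemma separates neutral extensions from rigid ones. Let 𝓕 be a family of extensions in M, each over a tuple ȳ = (y₁,…,y_r) of distinct vertices, with r ≥ 5. Call 𝓕 *abundant* if, for some tuple, the union S of the members over that tuple has this property:

> For all distinct y₁, y₅, …, y_r there are y₂, y₃, y₄ ∈ S such that 𝓕 has a member over ȳ.

Enlarging 𝓕 preserves abundance.

**Lemma 2.1.**

(a) *The family of all copies of a safe or neutral extension in which y₁,…,y₄ each lie in an edge is abundant.*

(b) *A family of rigid extensions of bounded size, each having an edge at y₁, is not abundant.*

*Proof.* (b) Let t bound the sizes. By (F3), S is finite. Take y₁, y₅, …, y_r to be a t-generic edgeless extension of cl_t(S). Any member over a resulting tuple would lie in a t-closed set in which y₁ is isolated, which is impossible.

(a) The safe case follows from (F2), applied also to a disjoint union of many copies.

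Suppose the extension is neutral, with d vertices. Put m = ⌈(log n)^{2/3}⌉. It suffices to prove two a.a.s. statements about Gₙ(α).

*First, the copies over some tuple cover at least m vertices.* Fix all roots except y₁. Among the other vertices choose disjoint sets U₀ of size at least n/3 and V₁,…,V_m of size ⌊n/2m⌋. Let U_i consist of those y₁ ∈ U_{i−1} that have a copy inside V_i. The edges relevant at step i are independent of U_{i−1}.

Suppose |U_{i−1}| ≥ √n. Let Z count pairs consisting of y₁ ∈ U_{i−1} and a labelled copy in V_i. Then EZ ≥ |U_{i−1}|(3m)^{−d}.

Two such pairs sharing an edge overlap in a nonempty part D′. If they share y₁, the expected number of copies of their common part is at least |U_{i−1}|n^{−o(1)}. Otherwise it is at least n^{c−o(1)} for a constant c > 0, because either D′ is proper or an edge at y₁ is not shared. Hence Var Z/(EZ)² ≤ n^{−Ω(1)}, and Z ≥ EZ/2 with probability 1 − n^{−Ω(1)}.

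If some y₁ has at least m^d labelled copies, we are done. Otherwise |U_i| ≥ |U_{i−1}|/(2(3m²)^d). The total loss over m steps is a factor n^{o(1)}. So a.a.s. we either finish early or obtain U_m ≠ ∅, which also proves the statement.

*Second, for all distinct y₁, y₅, …, y_r and every set S of m−r other vertices, there is a copy with y₂, y₃, y₄ ∈ S.* The expected number of such copies with new vertices outside S is Θ(m³). Consider the sum of the joint probabilities over pairs of copies sharing an edge.

- Pairs whose new vertices overlap properly contribute O(m⁶n^{−c}).
- Pairs with the same new vertices but different edge sets contribute O(m⁶n^{−α}).
- The remaining pairs use the same set {y₂,y₃,y₄}, and contribute O(m³).

Janson's inequality [10, Ch. 2] bounds the failure probability by exp(−Ω(m³)). There are at most n^m choices, and m log n = o(m³). ∎

## 3. Rational approximation

Let x > 0. Among fractions with denominator at most N, let ℓ_x(N) be the largest one strictly below x, and let u_x(N) be the smallest one that is at least x. Write ⟨y⟩ = y − ⌈y⌉ + 1 ∈ (0,1], and put

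$$g_x(N)=\frac1{x-\ell_x(N)}=\max_{1\le b\le N}\frac b{\langle bx\rangle}\ \ge N .$$

Define

$$N_0(x)=1,\qquad N_{j+1}(x)=\max_{1\le b\le N_j(x)} b\,\Big\lfloor \frac5{\langle bx\rangle}\Big\rfloor .$$

Thus 4g_x(N_j) ≤ N_{j+1} ≤ 5g_x(N_j).

**Lemma 3.1.**

(a) *The open interval (ℓ_x(N_k), u_x(N_k)) is disjoint from L_k. In particular, if x ∈ L_k, its denominator is at most N_k(x).*

(b) *Let K be an integer. If ℓ_x(N) ∈ L_m and N ≤ N′ ≤ Kg_x(N), then ℓ_x(N′) and u_x(N′) belong to L_{m+K+1}.*

(c) *N_{4i}(x) ≥ N_i(x)² for all i ≥ 1.*

*Proof.* (a) We use induction on k, the case k = 0 being clear. Suppose a/b ∈ L_{k+1} lies in the interval for k+1, with witness β ∈ L_k. Then b > N_{k+1}. Also β ≤ a/b < u_x(N_k), so β ≤ ℓ_x(N_k) by induction. Therefore

x − ℓ_x(N_k) ≤ (x − a/b) + 1/b < 2/N_{k+1}.

This contradicts N_{k+1} ≥ 4g_x(N_k).

(b) Each of the two fractions has the form a/b with b ≤ N′ and ℓ_x(N) ≤ a/b < x + 1/b. Hence a − bℓ_x(N) < K+1. The fraction ⌈bℓ_x(N)⌉/b is in L_{m+1}. Each increase of its numerator by one raises the index by at most one, and at most K increases are needed.

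(c) Let η be the minimum of ⟨bx⟩ over 1 ≤ b ≤ N_{i−1}, and fix b attaining it. Then 4b/η ≤ N_i ≤ (5/η)^i.

Among any ⌈1/η⌉ consecutive integers m, one satisfies ⟨mbx⟩ = ⟨mη⟩ ≤ η. So for N ≥ 4b/η there is such an m with N/2 ≤ mb ≤ N, and g_x(N) ≥ N/(2η). Consequently N_{j+1} ≥ (2/η)N_j for j ≥ i, and N_{4i} ≥ (2/η)^{3i}N_i ≥ N_i². ∎

Put J₀ = 0 and J_{i+1} = 4(J_i+1). It is important that these numbers do not depend on v and e in the next lemma.

**Lemma 3.2.** *Let v, e be positive integers, and suppose θ = eα − v satisfies 0 < θ < 1/(se). Then N_{J_k}(θ) ≥ sN_k(α) for all k ≥ 1.*

*Proof.* We have ⟨bθ⟩ ≤ e⟨bα⟩, so g_θ ≥ g_α/e. Suppose N_{J_i}(θ) ≥ N_i(α), as holds for i = 0. Then N_{J_i+1}(θ) ≥ (4/(5e))N_{i+1}(α). Also N_{J_i+1}(θ) ≥ N₁(θ) ≥ 5se. Multiply these two bounds and apply Lemma 3.1(c). ∎

## 4. Necessity

This section adapts the look-ahead argument of [1, 6, 7]. Write A in prenex form with k ≥ 1 quantifiers, and put q = 2^k.

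**Condition (D).** If α ≤ 1/q, every one-vertex extension of fewer than k roots is safe. The corresponding extension axioms decide A, independently of α. This proves (D), and shows that Spec(A) avoids (0, 1/q].

**Condition (V).** Let s−1+1/(i+1) < α < s−1+1/i, where i ≥ 0 and 1/0 = ∞. By the usual first and second moment estimates, a.a.s. all components are hypertrees with at most i edges, and each such hypertree occurs at least k times as a component. The truth of A then depends only on the set of depth-k types of these hypertrees. This set increases with i inside a finite set, so it stabilizes.

**A finite game.** Now let 1/q < α < s−1. A rigid extension with d ≤ t vertices has at least h = ⌊d/α⌋+1 edges, and h ≤ qt. So its δ is at most

−h(α − d/h) ≤ −d/(α g_α(qt)).

By (F1), |cl_t(X)| ≤ s|X|g_α(qt).

Call positive integers t₀ ≤ ⋯ ≤ t_k *adequate for α* if t_{i+1} ≥ sk·g_α(qt_i) for all i < k, and α is not a fraction with numerator at most t_k. Given such a sequence, associate with each tuple x̄ of length i ≤ k the *position* (cl_{t_{k−i}}(x̄), x̄), viewed as a finite graph with marked vertices.

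Let (C, x̄) be a position with i < k, and put t = t_{k−i−1}. We claim that the positions of the tuples x̄y are exactly those obtained by the following move:

> Add to C a safe extension D with at most t_{k−i} vertices, or add nothing. Choose y ∈ C ∪ D. Take the t-closure of x̄y inside C ∪ D.

Given y ∈ M, take D = cl_t(x̄y) ∖ C. It has at most t_{k−i} vertices. Its nonempty subsets have δ ≥ 0 because C is t_{k−i}-closed, and δ ≠ 0 by adequacy. Conversely, given D, realize it t-generically. Then C ∪ D is t-closed, so closures inside it agree with closures in M. This proves the claim.

Thus A is decided, in every model of T_α, by a k-move game starting from the empty position. Its rules involve α only through the signs of d − αh for 1 ≤ d ≤ t_k.

**Condition (L).** Take t₀ = 1, t_{i+1} = ⌈2sk·g_α(qt_i)⌉ and N = qt_k. Every fraction a/b is in L_a, so ℓ_α(q) ∈ L_{sq}. By Lemma 3.1(b), both endpoints of I* = (ℓ_α(N), u_α(N)) lie in L_{k′}, where k′ = sq + k(3skq+1).

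Suppose α ∉ L_{k′}. Then α ∈ I*. This interval lies above 1/q, so it contains no fraction with numerator at most t_k. Its length is at most 1/N, so every α′ ∈ I* satisfies g_{α′}(qt_i) ≤ 2g_α(qt_i) for i < k.

The same sequence is therefore adequate throughout I*, and gives the same game. This proves (L), and also Spec(A) ⊂ L_{k′}.

**Condition (C).** For 1/q < a/b ≤ s−1, take t_i = (2skqb)^i. If α is irrational and just below a/b, then g_α(qt_i) ≤ 2bqt_i, so this sequence is adequate. The sign of d − αh is that of bd − ah, with zero counted as positive.

Positions have size polynomial in b. Safety, and being the least t-closed superset, are expressed by a bounded number of quantifiers over subsets. The game has k moves, so deciding its outcome is in PH.

**Arithmetical complexity.** For rational α, pₙ(A,α) is an effectively given algebraic number. The statement that it does not tend to 0 has the form ∃m ∀N ∃n>N (pₙ > 1/m). The same applies with 1 in place of 0. So Spec(A) is Σ⁰₃.

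This proves necessity in both theorems.

## 5. Blocks and systems

Fix a rational β ∈ (0, s−1) and an integer J*. Write β = v/e, not necessarily in lowest terms, with v > s and

r := (s−1)e − v ≥ 5J* + 10.

**The block.** Define an extension B with new vertex set ℤ_v, called its *interior*. For 0 ≤ i < e, take the set

{⌊iβ⌋, ⌊iβ⌋+1, …, ⌊(i+1)β⌋} mod v.

It has at most s elements. Complete it to an edge using roots that belong to no other edge. The e edges are distinct. The sizes of the displayed sets add up to e+v, so there are r roots. This even spacing is in the spirit of Ruciński and Vince [11].

Suppose a nonempty proper W ⊂ ℤ_v contains e′ of the displayed sets. In ℝ/vℤ, the corresponding closed arcs [iβ, (i+1)β] lie in ⋃_{w∈W}[w, w+1). They miss an interval at an open end of this union. Hence e′β < |W|. It follows that B is safe for α < β, neutral for α = β, and rigid for α > β.

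For the rest of this section and the next, put

θ = eα − v,  I = {α : 0 < θ < 1/(se)},  N_j = N_j(θ),

and let α ∈ I. Note that I is an interval with left endpoint β. The whole interior of B has δ = −θ. Its nonempty proper subsets have δ ≥ 1/e − θ > 0. If an edge is deleted, the whole interior also has δ > 0. A *block* is a copy of B.

**Systems.** A *system over X* consists of a set Z of a *centres*, disjoint from X, and b ≥ 1 blocks. The blocks have their roots in X ∪ Z. Their interiors are disjoint from each other and from X ∪ Z. A system is an extension of X with δ = a − θb.

The *support* of a block is its set of roots in Z. The *pattern* of the system is Z together with the list of supports. Its *weight* is θb − a.

Let D′ be a subset of the system, put Z′ = D′ ∩ Z, and let b(Z′) count the supports contained in Z′. Adding the contributions of the blocks gives

$$\delta(D')\ \ge\ |Z'|-\theta\, b(Z'). \tag{1}$$

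Equality holds only when D′ consists of Z′ and the interiors of those b(Z′) blocks.

Call a pattern *rigid* if every nonempty W ⊂ Z meets more than |W|/θ supports. By (1), a system with a rigid pattern is rigid. Rigid patterns have positive weight, and their disjoint unions are rigid.

Let P^{+h} be obtained from a pattern P by adding h new centres, the *apexes*, to every support.

**Lemma 5.1.** *Let P be rigid of weight w. If h < w, then P^{+h} is rigid. A system with pattern P^{+h} is neutral if h = w, and safe if h > w.*

*Proof.* Let h < w. A set W containing an apex meets all b supports, and |W| ≤ a+h < θb. Other sets W are covered by the rigidity of P.

Let h ≥ w. By (1), a nonempty subset missing an apex has δ > 0. A subset containing all the apexes has δ ≥ h−w, with equality only for the whole system. ∎

**Standard patterns.** For 1 ≤ b ≤ N_j we define a rigid pattern P_{j,b} of weight ⟨θb⟩. It has b supports, each of size at most 5j. The pattern P_{0,1} has no centres and one empty support.

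Write N_{j+1} = mb′, where b′ ≤ N_j and m⟨θb′⟩ ≤ 5. Given b ≤ N_{j+1}, write b = m′b′ + b″ with 0 ≤ m′ < m and 1 ≤ b″ ≤ b′. Let Q_{j,b} be the disjoint union of m′ copies of P_{j,b′} and one copy of P_{j,b″}. It is rigid, and its weight w satisfies

0 < w < 6,  w ≡ θb (mod 1).

Put P_{j+1,b} = Q_{j,b}^{+(⌈w⌉−1)}.

The next lemma will exclude unintended blocks.

**Lemma 5.2.** *Let D be an induced system over X, and let B′ be any block inside X ∪ D. Suppose that some root of B′ is a centre of D, and no root of B′ is an interior vertex of a block of D. Then B′ has the same root set as a block of D.*

*Proof.* An edge of B′ at that centre belongs to a block B″ of D. It contains an interior vertex of B″, which must also be interior in B′. So the two interiors meet in a nonempty set W.

Every edge of B′ meeting W is an edge of B″, and its vertices in the interior of B″ all lie in W. Since B′ is rigid, there are more than |W|/α such edges. Thus δ(W) < 0 in B″, which forces W to be the whole interior. The two blocks then have the same edges, and hence the same roots. ∎

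## 6. The main induction

Consider properties and maps whose arguments are vertices and finite relations on M, where maps take finite relations as values. Call one *definable* if a single first-order formula, with extra symbols for the relation arguments, defines it in every model of T_α **for every α ∈ I**. Definable maps can be composed and substituted into definable properties. Note that N_j is unbounded as α ranges over I, for each j ≥ 1.

**Proposition 6.1.** *For every j ≤ J\* the following hold.*

**(E_j)** *There is a definable map X ↦ E_j(X) with X ⊂ E_j(X) ⊂ cl_t(X), for some t = t(α,j). The set E_j(X) contains every system over X with pattern P_{j,b}, for every b ≤ N_j.*

**(O_j)** *The properties "|Y| ≤ N_j" and "|Y| ≤ N_j and |X| < θ|Y|" are definable.*

For j = 0, let E₀(X) consist of X and all blocks with roots in X. Then (E₀) follows from (F3), and (O₀) is trivial. The induction step uses the following lemma.

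**Lemma 6.2 (coding).** *Let j ≤ J\*, assume (E_j), and fix constants d and K.*

(a) *There is a definable map ū ↦ U(ū), from tuples of fixed length to finite sets, one of whose values has at least KN_{j+1} elements.*

(b) *There is a definable map (S,ū) ↦ R(S,ū) ⊂ S^d such that, for each finite S, every relation on S of arity d with at most KN_{j+1} tuples is a value.*

*Proof.* We first code a family F of b unordered pairs from S, where 1 ≤ b ≤ N_{j+1}. Choose a tuple z̄ of r vertices outside S. Put t = t(α,j) and X = cl_t(S ∪ z̄).

Form a system over X with pattern Q_{j,b}^{+6}. The roots of its i-th block are its support, the i-th pair of F, and as many vertices of z̄ as are needed. The system is safe by Lemma 5.1. Take a t-generic copy D, with apexes w̄, and put E = E_j(S ∪ z̄ ∪ w̄).

Each piece of Q_{j,b} gives a system over S ∪ z̄ ∪ w̄ to which (E_j) applies. Also X ∪ D is t-closed. Therefore

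D ⊂ E ⊂ X ∪ D.

Call a vertex of E a *hub* if it belongs to S ∪ z̄ ∪ w̄ or lies in more than e edges inside E. Every centre of D is a hub, since a centre of a rigid pattern lies in more than 1/θ > e supports. No interior vertex of D is a hub, since D is induced.

By Lemma 5.2, a pair {x,y} ⊂ S belongs to F exactly when some block inside E has only hubs as roots, and has w₁, x, y among them. This is a fixed formula in S, z̄ and w̄.

Now repeat the construction with b = N_{j+1} and without the pairs. It gives a set U = E_j(z̄ ∪ w̄) ∖ S with at least N_{j+1} elements. Taking K such sets successively, each outside the previous ones, proves (a).

For (b), let R ⊂ S^d be nonempty with at most N_{j+1} tuples. Give its tuples distinct labels in U. Let F_i pair each label with the i-th coordinate of its tuple, and code F₁,…,F_d on S ∪ U. Then x̄ ∈ R exactly when some y ∈ U satisfies {y,x_i} ∈ F_i for all i. Finally, take unions of K such relations, and use an equality between two extra parameters to signal the empty relation. ∎

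To *guess* a set or relation will mean to quantify existentially over the parameters in Lemma 6.2. Whatever a formula verifies about a guessed relation is true of an actual finite relation. Conversely, every witness of size O(N_{j+1}) on a definable finite set can be guessed. In particular, we can compare cardinalities of that size by guessing injections.

*Proof of the induction step.* Assume (E_j) and (O_j), where j ≤ J*.

**Step 1: recognizing systems.** Call a system over X *tame* if:

- its pattern is P^{+h}, where 0 ≤ h ≤ 6 and P is a disjoint union of rigid pieces, each with at most N_j supports;
- it lies in E_j(X ∪ {apexes}).

By (E_j), every system with pattern Q_{j,b}^{+h}, h ≤ 6, is tame.

A formula can search for tame systems as follows. It quantifies over the apexes. Inside E_j(X ∪ {apexes}) it guesses the other centres, the list of blocks as an (r+v)-ary relation, and a function assigning blocks and non-apex centres to representatives of their pieces. Blocks are counted by their first interior vertices.

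That these data describe a system split into pieces is a first-order condition. Using (O_j), the formula checks that each piece has at most N_j blocks and at most N_j centres. It can then quantify over *all* sets W of centres of a piece, by Lemma 6.2, and check rigidity with (O_j).

Every system found in this way is tame. Every tame system with at most N_{j+1} blocks is found.

**Step 2: comparing with θ.** For finite X and nonempty finite Y, let 𝓕(X,Y) be the family of systems found by Step 1, over r-tuples ȳ, such that:

- y₁ is a root of every block;
- guessed maps show that there are exactly |Y| blocks and at most |X| centres.

Let Up(X,Y) be the first-order statement that 𝓕(X,Y) is abundant. We claim that

$$\mathrm{Up}(X,Y)\ \Longrightarrow\ |X|\ge\theta|Y|,\qquad\text{with equivalence if } |Y|\le N_{j+1}. \tag{2}$$

If |X| < θ|Y|, all members are rigid by Lemma 5.1, and their sizes are bounded. So Up fails by Lemma 2.1(b).

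Suppose |X| ≥ θb, where b = |Y| ≤ N_{j+1}. Let w be the weight of Q_{j,b}. The pattern Q_{j,b}^{+⌈w⌉} has ⌈θb⌉ ≤ |X| centres. Make it into a system over ȳ by giving each block with support of size σ the further roots y₁,…,y_{r−σ}. We call this *standard filling*.

Since σ ≤ 5j+6 ≤ r−4, every block has y₁,…,y₄ among its roots. The system is safe or neutral, and all its copies belong to 𝓕(X,Y). Lemma 2.1(a) now proves (2).

**Step 3: proof of (O_{j+1}).** By the definition of N_{j+1}, we have |Y| ≤ N_{j+1} exactly when there are integers a ≥ 0 and b, m ≥ 1 with

b ≤ N_j,  a < θb,  ma+5 ≥ θmb,  |Y| ≤ mb.

Indeed, these conditions give m⟨θb⟩ ≤ m(θb−a) ≤ 5, and so mb ≤ N_{j+1}. Conversely, choose b and m attaining mb = N_{j+1}, and put a = θb − ⟨θb⟩.

Guess sets of sizes a, b, m, mb and ma+5, with bijections certifying the products. Check the first two conditions by (O_j), the third by Up, and the fourth by a guessed injection. By (2), every accepted witness is correct. The witness with mb = N_{j+1} has size O(N_{j+1}) and is accepted.

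So "|Y| ≤ N_{j+1}" is definable. For nonempty Y in this range, |X| < θ|Y| is equivalent to ¬Up(X,Y).

**Step 4: proof of (E_{j+1}).** Let E_{j+1}(X) consist of X and all tame systems over X that have b ≤ N_{j+1} blocks and fewer than θb centres. This is definable by Steps 1 and 3.

These systems are rigid and have at most t = (v+1)N_{j+1} vertices, so they lie in cl_t(X). They include all systems with pattern P_{j+1,b}. ∎

## 7. Sufficiency in Theorem 1

### Reduction to right neighbourhoods

Let β ∈ (0, s−1) be rational, with block B, and let α ∈ (0, s−1). By (F2), the sentence "every r-tuple of distinct vertices carries a copy of B" holds a.a.s. if α < β, and fails a.a.s. otherwise. For the failure, use a generic edgeless tuple over the empty set. By Lemma 2.1, the sentence "the copies of B form an abundant family" expresses α ≤ β in the same sense.

We can therefore combine sentences along any finite partition of (0, s−1) into rational points and open intervals.

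Fix k and a small rational ε > 0. Suppose that each rational β ∈ (0, s−1) has been assigned an open interval I_β with left endpoint β. By Lemma 3.1(a), every x > 0 has an interval (x′,x) disjoint from L_k, and every irrational x has a whole neighbourhood disjoint from L_k. Compactness of [ε, s−1] gives:

> **(P)** There is a finite partition of (0, s−1) into rational points and open intervals, such that each interval lies in (0,ε), or is disjoint from L_k, or lies in some I_β.

### Construction of the sentence

Let f satisfy the four conditions, with k ≥ 1 in (L).

Consider this property of ordered structures ({1,…,ν}, <, P), where P is binary: *for a pair (a,b) ∉ P minimizing a/b, the word 0^a 1^b belongs to the language in (C).* The property is in PH. By the Fagin–Stockmeyer theorem, PH properties of finite ordered structures are second-order definable [12]. Let Ψ be a defining sentence, and let d ≥ 3 bound the arities of its relation variables.

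Put J = J_k and J* = 4^d J. These numbers depend only on f. Now, for each rational β, choose the block and the interval I = I_β as in Section 5.

Let α ∈ I be irrational, and put ν = N_J(θ). Lemmas 3.2 and 3.1(c) give

ν ≥ sN_k(α),  ν^d ≤ N_{J\*}(θ).

Our sentence guesses a set U and checks that |U| = ν. By (O_J) it can do so: it says that |U| ≤ N_J and that this fails when a vertex is added. By Lemma 6.2 at level J*, *every* relation on U of arity at most d is coded. Thus second-order quantifiers of these arities over U translate into first-order quantifiers over M.

Choose a linear order on U, identifying it with {1,…,ν}, and the corresponding addition relation. Define P(a,b) to mean a < αb. This is equivalent to ea − vb < θb. It is true if ea − vb ≤ 0 and false if ea − vb > b. In the remaining case, (O_J) decides it, applied to two initial segments. Since e and v are constants, the required linear comparisons are definable from addition and order.

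So a first-order sentence can assert that (U, <, P) satisfies Ψ.

Let γ be the least fraction a/b with (a,b) ∉ P. Since ν ≥ sN_k(α), we have α < γ ≤ u_α(N_k(α)). By Lemma 3.1(a), the interval [α,γ) is disjoint from L_k. Hence f(γ−) = f(α), and our sentence has limit f throughout the irrationals of I_β.

On the other intervals in (P), f is constant. Combining the sentences realizes f on (0, s−1).

Finally, for irrational α, containing a loose cycle with three edges expresses α < s−1. Containing a loose path with i edges expresses α < s−1+1/i. By (V), a finite Boolean combination of these sentences handles the range α > s−1. This proves Theorem 1. ∎

## 8. Sufficiency in Theorem 2

Let Λ ⊂ L_k ∩ [1/k, s−1) be Σ⁰₃. By the standard normal form for such sets [13], there is a decidable predicate R with

$$\alpha\in\Lambda\iff \text{for some } c\ge1 \text{ there are infinitely many }\tau\ge1\text{ with }R(\alpha,c,\tau). \tag{3}$$

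We use the partition (P). At each of its finitely many points that belongs to Λ, use any sentence for which the zero-one law fails there [1, 2]. On parts disjoint from Λ, use a false sentence.

It remains to treat an interval I from Section 5, where we take J* = J = J_k. We construct a sentence A with Spec(A) ∩ I = Λ ∩ I. Tame systems below are those of Step 1 with j = J.

### Critical exponents

Call α ∈ I *critical* if θb is an integer for some 1 ≤ b ≤ N_J. By Lemmas 3.1(a) and 3.2, every point of L_k ∩ I is critical.

For 1 ≤ |Y| ≤ N_J, the strict inequality |X| > θ|Y| holds exactly when every r-tuple of distinct vertices carries a member of 𝓕(X,Y). If the inequality holds, use the safe system with pattern Q_{J,|Y|}^{+(⌊w⌋+1)}, where w is the weight of Q_{J,|Y|}. If it fails, all members are rigid or neutral, and a generic edgeless tuple carries none.

Together with (O_J), this makes |X| = θ|Y| definable in that range. So a sentence expresses that α is critical. Moreover, with parameters it can name sets of sizes b and a = θb, where b is least possible. From now on α is critical and these sets are named.

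### Coding without a size bound

**Lemma 8.1.** *For critical α, Lemma 6.2 holds without size bounds. That is, fixed formulas give arbitrarily large finite sets, and all relations of a given arity on any finite set.*

*Proof.* Let 𝒩(ȳ) be the definable family of tame systems over ȳ with exactly a centres and b blocks, in which y₁, y₂, y₃ are roots of every block. All its members are neutral. Each of their centres lies in at least 1/θ > e blocks.

The weight w of Q_{J,b} is an integer. So 𝒩(ȳ) contains every copy over ȳ of the system D₀ with pattern Q_{J,b}^{+w} and standard filling.

Let S be finite, let z̄ be r−3 vertices outside S, and put t = a+vb and X = cl_t(S ∪ z̄). Given a nonempty family F of pairs from S, add a new vertex u. For each {x,y} ∈ F, add a separate copy of D₀ over (u,x,y,z̄).

The result is a system D over X with u in every support. It is safe: subsets containing u have δ ≥ 1, and other nonempty subsets have δ > 0 by (1). Realize D t-generically.

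Let K ∈ 𝒩(u,x,y,z̄), where x, y ∈ S. By (F3), K lies in X ∪ D or is disjoint from it. In the second case K is induced over X ∪ D, since an extra edge would make δ negative. It is then a neutral extension with an edge at u, contrary to genericity.

So K ⊂ X ∪ D. Its centres lie in more than e edges there, so they are not interior vertices of D. Lemma 5.2, applied to any block of K, gives {x,y} ∈ F. Thus F is the set of pairs for which 𝒩(u,x,y,z̄) is nonempty in one of the two orders.

If instead we add m copies of D₀ over a single tuple, the same argument shows that the union of 𝒩 over that tuple is finite. It contains at least m vertices outside X. This gives arbitrarily large sets of labels, and we finish as in Lemma 6.2. ∎

Call the subsets of these large sets, given by their codes, *coded sets*.

For a Turing machine 𝓜, let Halt_𝓜(a,b,c,τ) be the following formula about four named sets of these sizes. It guesses an ordered set, bijections that write the four sizes as unary input, and a halting computation table of 𝓜 whose time and tape are indexed by the ordered set. It has two properties.

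- **Soundness.** In any graph on n vertices, if Halt_𝓜 holds, then 𝓜 halts on that input within n steps.
- **Completeness.** If 𝓜 halts on a fixed input (a,b,c,τ), then a.a.s. Halt_𝓜 holds for all named sets of those sizes. This follows from Lemma 8.1 and compactness.

### A random finite set

Let W be the set of vertices that lie in a guessed system over ∅, with ra centres and rb blocks, inside E_J(ȳ) for some r-tuple ȳ.

**Lemma 8.2.** *In Gₙ(α) we have E|W| = O(1) and liminf Pr[W = ∅] > 0. For every fixed c, liminf Pr[|W| ≥ c] > 0.*

*Proof.* These systems have finitely many isomorphism types, each with δ = r(a − θb) = 0. Their expected number is therefore bounded. By Harris's inequality, the probability that there are none is bounded away from zero.

For the last claim, build one such system H. Start with centres y₁,…,y_r. For each i, add a separate system over ȳ with pattern P_{J,b}, in which every block has y_i as a root. This pattern has a−1 centres and weight 1.

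In any subset of H, the i-th part contributes at least −1 to δ if y_i is present, and at least 0 otherwise. So all subsets of H have δ ≥ 0. The same holds for a disjoint union of c copies of H. By the second moment method, this union appears with probability bounded away from zero. By (E_J) and Lemma 6.2, a.a.s. every copy of H lies in W. ∎

### The sentence

The pair (a,b) determines α = (v + a/b)/e. Let 𝓡 be a machine that halts on (a,b,c,τ) exactly when R(α,c,τ) holds.

Define a second machine 𝓜. On input (a,b,c,τ), it searches for the least n ≥ τ such that the following event has probability greater than 1 − 1/τ in Gₙ(α):

> For all parameters naming sets of sizes a and b, there are coded sets of sizes c and τ for which Halt_𝓡(a,b,c,τ) holds.

For each n, this test is decidable by enumerating all graphs on n vertices. On finding such an n = n(c,τ), the machine runs for n+1 more steps and halts. By completeness, 𝓜 halts whenever R(α,c,τ) holds.

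Let A say that α is critical, with named sets of sizes a and b, and that there are nonempty coded sets, of sizes c and τ, such that:

1. a guessed injection shows that c ≤ |W|;
2. Halt_𝓡(a,b,c,τ) holds;
3. Halt_𝓜(a,b,c,τ) fails.

**If α is not critical,** then α ∉ Λ, and A fails a.a.s.

**Suppose α is critical and α ∉ Λ.** Given η > 0, choose c₀ with Pr[|W| > c₀] < η for all n. By (3), only finitely many pairs (c,τ) with c ≤ c₀ satisfy R(α,c,τ). The machine 𝓜 halts on each of them, so a.a.s. condition 3 fails for all of them. By soundness, no other pair can satisfy conditions 1 and 2 when |W| ≤ c₀. Thus limsup pₙ(A,α) ≤ η for every η, and pₙ(A,α) → 0.

**Suppose α ∈ Λ.** Then α is critical. Choose c as in (3). By Lemma 8.2 and Markov's inequality, there is c₁ such that Pr[c ≤ |W| ≤ c₁] is bounded away from zero for large n. On this event, the injection in condition 1 can be guessed, apart from an event of probability o(1).

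Let τ tend to infinity through values satisfying R(α,c,τ), and take n = n(c,τ) ≥ τ. With probability greater than 1 − 1/τ, there are coded sets satisfying condition 2. They satisfy condition 3 by soundness, because 𝓜 takes more than n steps. Hence limsup pₙ(A,α) > 0.

On the other hand, A implies W ≠ ∅, so limsup pₙ(A,α) < 1 by Lemma 8.2. Therefore α ∈ Spec(A).

We have shown that Spec(A) ∩ I = Λ ∩ I. Combining the sentences along (P) proves Theorem 2. ∎

## References

[1] S. Shelah, J. Spencer, Zero-one laws for sparse random graphs, *J. Amer. Math. Soc.* 1 (1988), 97–115.

[2] A. D. Matushkin, S. N. Popova, Strictly balanced uniform hypergraphs and generalizations of zero-one law, *Discrete Math.* 345 (2022), 112835. See also arXiv:1607.07654.

[3] S. N. Popova, Bounded quantifier depth spectrum for random uniform hypergraphs, arXiv:2311.11168.

[4] Y. Yarovikov, M. Zhukovskii, Spectrum of FO logic with quantifier depth 4 is finite, arXiv:2111.11470.

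[5] J. Spencer, Infinite spectra in the first order theory of graphs, *Combinatorica* 10 (1990), 95–102.

[6] J. Spencer, *The Strange Logic of Random Graphs*, Springer, 2001.

[7] J. Spencer, G. Tardos, Ups and downs of first order sentences on random graphs, *Combinatorica* 20 (2000), 263–280.

[8] J. Spencer, M. E. Zhukovskii, Bounded quantifier depth spectra for random graphs, *Discrete Math.* 339 (2016), 1651–1664.

[9] M. E. Zhukovskii, Estimation of the number of maximal extensions in a random graph, *Discrete Math. Appl.* 22 (2012), 55–90.

[10] S. Janson, T. Łuczak, A. Ruciński, *Random Graphs*, Wiley, 2000.

[11] A. Ruciński, A. Vince, Strongly balanced graphs and random graphs, *J. Graph Theory* 10 (1986), 251–264.

[12] L. Stockmeyer, The polynomial-time hierarchy, *Theoret. Comput. Sci.* 3 (1976), 1–22.

[13] H. Rogers, *Theory of Recursive Functions and Effective Computability*, McGraw-Hill, 1967, Chapter 14.
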